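# A short elementary proof of the Bethe lower bound for the permanent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurvits proved that the permanent of a nonnegative matrix is at least its Bethe approximation. We give a self-contained proof of about a page. We delete the edges of a weighted bipartite graph one at a time, compensating for each edge by raising the weights of its two endpoints. When no edges remain, the AM–GM inequality gives the theorem. Schrijver's permanental inequality follows as a special case.

## 1. The theorem and its earlier proofs

Let $\Omega_n$ be the set of $n\times n$ doubly stochastic matrices. For a nonnegative $n\times n$ matrix $P$ and $Q\in\Omega_n$, put

$$
\beta(P,Q)=\prod_{i,j}\frac{P_{ij}^{\,Q_{ij}}\,(1-Q_{ij})^{1-Q_{ij}}}{Q_{ij}^{\,Q_{ij}}},\qquad\text{where } 0^0=1 .
$$

Its logarithm is the functional

$$
CW(P,Q)=\sum_{i,j}(1-Q_{ij})\log(1-Q_{ij})-\sum_{i,j}Q_{ij}\log\frac{Q_{ij}}{P_{ij}} .
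$$

**Theorem 1** (Gurvits [7, Theorem 2.2]). *For every nonnegative $n\times n$ matrix $P$ and every $Q\in\Omega_n$,*

$$
\operatorname{per}P\ \ge\ \beta(P,Q). \tag{1}
$$

*If $\operatorname{per}P>0$, then $\max_{Q\in\Omega_n}CW(P,Q)$ is attained and is at most $\log\operatorname{per}P$.*

The choice $P_{ij}=Q_{ij}(1-Q_{ij})$ gives Schrijver's inequality [13]:

$$
\operatorname{per}\big(Q_{ij}(1-Q_{ij})\big)\ \ge\ \prod_{i,j}(1-Q_{ij}). \tag{2}
$$

### Earlier proofs

There are three established routes to Theorem 1.

1. **Through Schrijver's inequality.** Gurvits [7], who credits the statement to Vontobel (see [16]), deduces (1) from (2) by Lagrange multipliers. The difficulty lies in Schrijver's intricate proof of (2).

2. **Through graph covers.** Lelarge [11], extending Csikvári [4], uses an infinite tower of 2-lifts, local weak convergence, and an analysis of recursions on the universal cover. The preprint [14] proposes a variant with lifts of every degree, which relies on Vontobel's asymptotic description of the Bethe permanent.

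3. **Through stable polynomials.** Anari and Oveis Gharan [1] prove a capacity inequality for pairs of multilinear real stable polynomials, from which (1) and (2) follow by AM–GM. See also [2, 5, 15]. This is the simplest earlier proof that I know. It is an induction over "bistable" polynomials. It uses the closure properties of stability, including closure under $1-\partial_y\partial_z$, a coefficient inequality for multilinear stable polynomials, and a two-variable optimization lemma.

Gurvits's well-known short proof [6, 10] gives the van der Waerden bound and Schrijver's bound for regular graphs, but not (1) or (2). A recent preprint [12] proves an entropy bound with a larger correction term for general graphs, using a second-derivative test and a count of face dimensions. It quotes the sharper bipartite bound from Schrijver and Gurvits.

### What is new

The contribution is the proof in Section 2, which to my knowledge is new. It establishes Theorem 1 in full, and **the only inequality it quotes is weighted AM–GM**. It uses no stable polynomials, complex numbers, capacities, graph covers or derivatives.

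Two ideas are borrowed.

- Lemma 2 is a classical correlation inequality of Heilmann and Lieb [8], which we prove in a few lines. Csikvári [3] applied it to vertex-transitive bipartite graphs, and Kudria, Luo and Majid [9] applied it to approximating the permanent.
- Treating one edge at a time by means of an inequality $BC\le AD$ is the plan of the induction in [1]; see also [2, 15].

The simplification is to carry out this plan within weighted graphs, by trading an edge for vertex weights (Lemma 3). Every intermediate object is then a bipartite graph with positive weights, where $BC\le AD$ holds by a monotonicity argument. So there is no stability property to establish or preserve. The new weights are given by explicit formulas, so the infima and the optimization lemma also disappear. We do not recover the more general theorem of [1] on arbitrary stable polynomials.

## 2. The proof

Let $G$ be a finite simple bipartite graph with positive edge weights $w_e$ and positive vertex weights $y_v$. Define

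$$
Z_G=Z_G(y)=\sum_{M}\ \prod_{e\in M}w_e\prod_{v\text{ not covered by }M}y_v ,
$$

where $M$ runs over all matchings of $G$, including the empty one. Thus $Z_G>0$, and $Z_G=\prod_v y_v$ if $G$ has no edges. Subgraphs inherit the weights and the two sides of $G$.

Sorting the matchings by what happens at a vertex $u$ gives

$$
Z_G=y_u\,Z_{G-u}+\sum_{x\sim u}w_{ux}\,Z_{G-u-x}. \tag{3}
$$

In particular, *raising $y_u$ by $s$ adds $sZ_{G-u}$ to $Z_G$.*

**Lemma 2** (Heilmann–Lieb). *If $u$ and $v$ lie on opposite sides of $G$, adjacent or not, then*

$$
Z_{G-u}\,Z_{G-v}\le Z_G\,Z_{G-u-v}.
$$

*Proof.* Put $R(G,u)=Z_G/Z_{G-u}$. By (3),

$$
R(G,u)=y_u+\sum_{x\sim u}\frac{w_{ux}}{R(G-u,x)} .
$$

By induction on the number of vertices, $R(G,u)$ is nondecreasing in each vertex weight on the side of $u$, and nonincreasing in each vertex weight on the other side. Indeed, this is clear if the sum is empty. Otherwise, each neighbour $x$ lies on the other side, so $R(G-u,x)$ has the opposite monotonicities, and taking its reciprocal reverses them.

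Raising $y_v$ by $1$ therefore gives

$$
\frac{Z_G+Z_{G-v}}{Z_{G-u}+Z_{G-u-v}}\le\frac{Z_G}{Z_{G-u}} .
$$

Now cross-multiply. ∎

**Lemma 3** (trading an edge for vertex weights). *Let $H$ be obtained from $G$ by deleting an edge $uv$ of weight $w$, keeping its endpoints. For every positive $y$ and every $0<q<1$, there are $s,t>0$ with*

$$
st=\frac{wq}{1-q}\qquad\text{and}\qquad Z_G(y)\ \ge\ (1-q)\,Z_H(y'),
$$

*where $y'$ is obtained from $y$ by raising $y_u$ by $s$ and $y_v$ by $t$.*

*Proof.* Let $A,B,C,D$ be the values at $y$ of $Z_H,\ Z_{H-u},\ Z_{H-v},\ Z_{H-u-v}$. A matching of $G$ either avoids or uses $uv$, so $Z_G(y)=A+wD$. Lemma 2, applied to $H$, gives $BC/A\le D$. Put

$$
c=\frac q{1-q},\qquad s=\frac{cA}{B},\qquad t=\frac{wB}{A}.
$$

Then $st=cw$, and

$$
\begin{aligned}
Z_H(y')&=A+sB+tC+stD\\
&=A+cA+w\,\frac{BC}{A}+cwD\\
&\le(1+c)(A+wD)=\frac{Z_G(y)}{1-q}. \qquad ∎
\end{aligned}
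$$

**Proof of Theorem 1.** For $n=1$, (1) is an equality. Let $n\ge2$, and assume first that all entries of $P$ and $Q$ are positive, so that $0<Q_{ij}<1$.

Let $G$ be the complete bipartite graph on the rows and columns. Give the edge $ij$ weight $P_{ij}$, and give every vertex weight $\varepsilon>0$. Delete the edges one at a time, in any order. At the edge $ij$, apply Lemma 3 to the current graph and vertex weights, with $q=Q_{ij}$. This raises the weight of row $i$ by some $s_{ij}>0$ and the weight of column $j$ by some $t_{ij}>0$, where

$$
s_{ij}t_{ij}=\frac{P_{ij}Q_{ij}}{1-Q_{ij}}. \tag{4}
$$

The final graph has no edges, so

$$
Z_G(\varepsilon,\dots,\varepsilon)\ \ge\ \prod_{i,j}(1-Q_{ij})\ \prod_i\Big(\varepsilon+\sum_j s_{ij}\Big)\ \prod_j\Big(\varepsilon+\sum_i t_{ij}\Big).
$$

Every row and column of $Q$ sums to $1$, so weighted AM–GM gives

$$
\sum_j s_{ij}\ge\prod_j\Big(\frac{s_{ij}}{Q_{ij}}\Big)^{Q_{ij}},
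\qquad
\sum_i t_{ij}\ge\prod_i\Big(\frac{t_{ij}}{Q_{ij}}\Big)^{Q_{ij}} .
$$

Combining these bounds with (4),

$$
Z_G(\varepsilon,\dots,\varepsilon)\ \ge\ \prod_{i,j}(1-Q_{ij})\Big(\frac{P_{ij}}{Q_{ij}(1-Q_{ij})}\Big)^{Q_{ij}}=\beta(P,Q).
$$

As $\varepsilon\to0$, only the perfect matchings survive on the left, which therefore tends to $\operatorname{per}P$. This proves (1) for positive $P$ and $Q$.

Zero entries are handled by continuity. Let $J$ be the all-ones matrix. For positive $P$ and any $Q\in\Omega_n$, apply (1) to $(1-\delta)Q+\delta J/n$ and let $\delta\downarrow0$, using that $x^x$ is continuous on $[0,1]$. Then, for any $P\ge0$ and fixed $Q$, apply (1) to $P+\delta J$ and let $\delta\downarrow0$.

Finally, suppose $\operatorname{per}P>0$. The set of $Q\in\Omega_n$ that vanish wherever $P$ does is compact and contains a permutation matrix. The function $CW(P,\cdot)$ is finite and continuous on this set and equals $-\infty$ off it. Hence its maximum is attained. ∎

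## 3. Two by-products

The proof of Theorem 1 is complete. Keeping the vertex weights in the AM–GM step also gives Lelarge's extension [11] to all matchings, originally proved with 2-lifts. Below, $(a/0)^0$ means $1$.

**Theorem 4** (Lelarge). *Let $G,w,y$ be as in Section 2. Let numbers $q_e\ge0$ satisfy $p_v:=1-\sum_{e\ni v}q_e\ge0$ for every vertex $v$. Then*

$$
Z_G(y)\ \ge\ \prod_e\Big(\frac{w_e}{q_e}\Big)^{q_e}(1-q_e)^{1-q_e}\ \prod_v\Big(\frac{y_v}{p_v}\Big)^{p_v}.
$$

*Proof.* By continuity, assume that all $q_e$ and $p_v$ are positive. Delete each edge $e$ by Lemma 3 with $q=q_e$, and let $s_{e,v}$ be the amount added at its endpoint $v$. By AM–GM,

$$
\begin{aligned}
Z_G(y)&\ge\prod_e(1-q_e)\prod_v\Big(y_v+\sum_{e\ni v}s_{e,v}\Big)\\
&\ge\prod_e(1-q_e)\prod_v\Big[\Big(\frac{y_v}{p_v}\Big)^{p_v}\prod_{e\ni v}\Big(\frac{s_{e,v}}{q_e}\Big)^{q_e}\Big].
\end{aligned}
$$

Now substitute $s_{e,u}s_{e,v}=w_eq_e/(1-q_e)$ for each edge $e=uv$. ∎

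This yields a slight sharpening of (1), which identifies the case of equality.

**Corollary 5.** *For $P\ge0$, $Q\in\Omega_n$ and any row $k$,*

$$
\operatorname{per}P\ \ge\ \frac{\beta(P,Q)}{\prod_j(1-Q_{kj})^{1-Q_{kj}}}. \tag{5}
$$

*If $\operatorname{per}P>0$, then $\operatorname{per}P=\max_Q\beta(P,Q)$ exactly when the sum defining $\operatorname{per}P$ has a single nonzero term.*

*Proof.* For (5), we may assume by continuity that $P$ is positive. Let $G$ be the complete bipartite graph on the columns and the rows other than $k$, with edge weights $P_{ij}$. Give each row weight $\varepsilon$, and give column $j$ weight $P_{kj}$. A matching that covers all $n-1$ rows leaves exactly one column uncovered, so $Z_G\to\operatorname{per}P$ as $\varepsilon\to0$. Apply Theorem 4 with $q_{ij}=Q_{ij}$. Here $p_v=0$ at each row and $p_v=Q_{kj}$ at column $j$, which gives (5).

If $\operatorname{per}P=\beta(P,Q)>0$, then (5), applied to every $k$, forces every entry of $Q$ to be $0$ or $1$. Thus $Q$ is a permutation matrix, $\beta(P,Q)$ is one term of the permanent, and all other terms vanish. Conversely, if there is a single nonzero term, its permutation matrix gives equality. ∎

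## References

1. N. Anari and S. Oveis Gharan, *A generalization of permanent inequalities and applications in counting and optimization*, STOC 2017; arXiv:1702.02937.
2. M. Chertkov, V. Chernyak and Y. Maximov, *Gauges, loops, and polynomials for partition functions of graphical models*, arXiv:1811.04713.
3. P. Csikvári, *Matchings in vertex-transitive bipartite graphs*, arXiv:1407.5409.
4. P. Csikvári, *Lower matching conjecture, and a new proof of Schrijver's and Gurvits's theorems*, J. Eur. Math. Soc. 19 (2017), 1811–1844.
5. P. Csikvári and Á. Schweitzer, *Short survey on stable polynomials, orientations and matchings*, arXiv:2006.16847.
6. L. Gurvits, *Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all*, Electron. J. Combin. 15 (2008), R66.
7. L. Gurvits, *Unleashing the power of Schrijver's permanental inequality with the help of the Bethe approximation*, arXiv:1106.2844.
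8. O. J. Heilmann and E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.
9. S. Kudria, J. Luo and M. Majid, *Subexponential approximation of the permanent in deterministic polynomial time*, arXiv:2609.10516.
10. M. Laurent and A. Schrijver, *On Leonid Gurvits's proof for permanents*, Amer. Math. Monthly 117 (2010), 903–911.
11. M. Lelarge, *Counting matchings in irregular bipartite graphs and random lifts*, SODA 2017; arXiv:1507.04739.
12. OpenAI, *Entropy and face dimension of the perfect-matching polytope*, preprint, September 2026, github.com/openai/math.
13. A. Schrijver, *Counting 1-factors in regular bipartite graphs*, J. Combin. Theory Ser. B 72 (1998), 122–135.
14. R. Smarandache and M. Haenggi, *Bounding the Bethe and the degree-M Bethe permanents*, arXiv:1503.02217.
15. D. Straszak and N. K. Vishnoi, *Belief propagation, Bethe approximation and polynomials*, arXiv:1708.02581.
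16. P. O. Vontobel, *The Bethe permanent of a non-negative matrix*, arXiv:1107.4196.
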